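\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\p}{\mathrm{p}}
\renewcommand{\Re}{\mathrm{Re}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Spectral Accuracy on Uniform Grids for the Time Domain Lippmann-Schwinger Equation with a Discontinuous Sound Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study time domain acoustic scattering by a medium whose sound speed jumps across surfaces that may be curved and may meet in edges and corners. For such media, FFT-based solvers of the Lippmann-Schwinger equation on uniform grids have been limited to order two or three. We prove that a fixed linear combination of filtered trigonometric solutions on grids with $N,N/2,N/4,\dots$ points per direction converges faster than any power of $1/N$ away from the jumps. The weights are universal constants, the medium enters only through its Fourier coefficients, and the coarse grids add less than one seventh to the number of unknowns. With convolution quadrature in time, no relation between the step sizes is needed, and a second extrapolation gives the same rate in time. The spatial result also holds at a fixed real frequency.
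\end{abstract}

\tableofcontents

\section{Introduction}

We wish to compute the sound wave scattered by a bounded body in $\R^3$ that is made of several penetrable materials. Units are chosen so that the sound speed $c(x)$ equals one outside a compact subset of the ball $B=\{|x|<\rho\}$. The total pressure $u=u^i+u^s$ satisfies
\[
c^{-2}u_{tt}=\Delta u\quad\text{in }\R^3\times\R .
\]
Here $u^i$ is a smooth solution of the free wave equation that has not reached $B$ at time zero, and $u^s=0$ for $t\le0$. The contrast
\[
q=c^{-2}-1
\]
is real and bounded, and $q\ge q_-$ for a constant $q_-\in(-1,0]$. It may change sign. Our main results concern piecewise smooth $q$, in a sense made precise in Section~\ref{sec:note}.

Treating $-qu_{tt}$ as a source gives the time domain Lippmann-Schwinger equation
\begin{equation}\label{LS}
u(x,t)+\int_B\frac{q(y)\,u_{tt}(y,t-|x-y|)}{4\pi|x-y|}\,dy=u^i(x,t),\qquad x\in B.
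\end{equation}
Its Laplace transform in time is
\begin{equation}\label{LSs}
\hat u+s^2\int_B\Phi_s(\cdot-y)\,q(y)\hat u(y)\,dy=\hat u^i,\qquad \Phi_s(x)=\frac{e^{-s|x|}}{4\pi|x|}.
\end{equation}
For $s=-ik$ this is the equation of time harmonic scattering.

Lechleiter and Monk \cite{LM} discretized \eqref{LS} by convolution quadrature of order $p$ \cite{Lubich} and by Vainikko's trigonometric collocation \cite{Vainikko} with $N$ points per direction. They proved the error bound $O(\Delta t^p+N^{-1})$ for nonnegative $C^2$ contrasts when $N\Delta t^{13}$ is large. For a discontinuous contrast they observed roughly first order in space. They also proposed the study of a trigonometric Galerkin variant.

Uniform grids are attractive because they need no mesh generation and the integral operator is applied by the FFT. For smooth $q$ at a fixed frequency they give superalgebraic convergence \cite{Vainikko,VGF}. A jump in $q$ destroys this. Using accurate Fourier coefficients of $q$, Bruno and Hyde \cite{BH} proved second order in the near field and third order in the far field in two dimensions. A three-dimensional solver with third order in the far field is given in \cite{HB}, and a simpler second order method in \cite{PA}. In the time domain, regularizing the coefficients restores second order for the Yee scheme \cite{TE}. Higher orders for the Lippmann-Schwinger equation have so far required discretizations fitted to the interfaces \cite{APKP,ABFP}; the introduction of \cite{ABFP} surveys the present situation. Dom\'inguez and Ganesh \cite{DG} recently treated discontinuous speeds by convolution quadrature with coupled finite and boundary elements, and analyzed the time discretization.

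We show that uniform grids do not impose this order barrier. Let $u_N^{\Delta t}$ be the solution of a smoothly filtered trigonometric Galerkin scheme, and form
\[
U_N^{\Delta t}=w_0u_N^{\Delta t}+w_1u_{N/2}^{\Delta t}+w_2u_{N/4}^{\Delta t}+\cdots ,
\]
where $w_0,w_1,\dots$ is one explicit sequence of numbers. Theorem~\ref{main} states that, at points away from the interfaces,
\[
|U_N^{\Delta t}-u|\le C_P\,(N^{-P}+\Delta t^{\,p})\qquad\text{for every }P,
\]
with no condition linking $N$ and $\Delta t$. Extrapolation in time replaces $\Delta t^p$ by $\Delta t^P$. The method does not locate interfaces, treat corners, or use $P$. To our knowledge this is the first proof of arbitrary order for a uniform grid Lippmann-Schwinger solver in discontinuous media, in either the time or the frequency domain.

Several of the ideas involved have a history. Post-processing recovers high order from oscillatory approximations when the \emph{data} of a linear hyperbolic problem are discontinuous and the coefficients are smooth \cite{ML}. Here the coefficient is discontinuous, and the solution depends on it nonlinearly. Extrapolation in a smoothing parameter was used for nearly singular surface integrals in \cite{BT}, and asymptotic corrections of Fourier methods were used for point singularities in \cite{LiShao}. Our weights are a variant of the limiting Romberg weights \cite{BRS}. The proof uses the ordering of scales known as Hepp sectors \cite{Hepp} and an elementary case of the push-forward theorem \cite{Melrose}. Both are proved below in the form needed. The new point is that the error of the full scattering problem consists of terms $N^{-n}\log^mN$ with integers $n\ge3$ and $0\le m<\lfloor n/2\rfloor$, whatever the angles and curvatures of the interfaces.

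Section~\ref{sec:disc} defines the method. Section~\ref{sec:note} gives the geometric assumption and two kernel estimates, and Section~\ref{sec:exist} proves stability. In Section~\ref{sec:born} we expand the short range multiple scattering integrals. In Section~\ref{sec:extra} we pass from these integrals to the solution and prove the error estimates. Section~\ref{sec:concl} lists what remains open.

\section{The Discrete Problem}\label{sec:disc}

Fix a period $L>4\rho$ and let $\T=\R^3/L\Z^3$. We regard $B$ as a subset of $\T$. We assume that $u^i$ vanishes on $[-L/2,L/2]^3$ for $t\le0$; for a plane pulse this only fixes the origin of time. Choose three real cutoff functions:
\begin{itemize}
\item $\chi\in C_0^\infty(\{|x|<L-2\rho\})$, radial and equal to one near $\{|x|\le2\rho\}$;
\item $\zeta\in C_0^\infty((-L/2,L/2)^3)$, equal to one on $B$;
\item a filter $\phi\in C_0^\infty((-\pi,\pi)^3)$, even, with $0\le\phi\le1$ and $\phi=1$ near the origin.
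\end{itemize}
Let $K_\p$ be convolution on $\T$ with the periodization of $\chi\Phi_s$. This periodization equals $\Phi_s$ for $|x|\le2\rho$. The operator $K_\p$ multiplies the mode $e^{i\xi\cdot x}$ by
\[
\int_0^\infty\chi(r)e^{-sr}\,\frac{\sin(r|\xi|)}{|\xi|}\,dr .
\]
We write $\phi(hD)$ for the Fourier multiplier with symbol $\phi(h\xi)$.

For even $N$ put $h=L/N$. Let $T_N$ be the span of the modes $e^{2\pi i n\cdot x/L}$ with $-N/2\le n_1,n_2,n_3<N/2$, and let $Q_N$ be interpolation in $T_N$ on the grid $h\Z^3$. Given $f\in C^\infty(\T)$, we seek $u_N\in T_N$ with
\begin{equation}\label{scheme}
u_N+s^2\phi(hD)K_\p(qu_N)=Q_Nf,
\end{equation}
and write $u_N=S_N(s)f$. The Fourier coefficients of $qu_N$ that occur in \eqref{scheme} involve only the coefficients of $q$ with $|n|_\infty<N$. They are obtained exactly by FFTs of length $2N$ in each direction. As in \cite{BH,HB,PA}, we assume that these coefficients of $q$ are available. They are explicit for piecewise polynomials on polyhedra, and in general they are computed once by quadrature.

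In time we use an A-stable multistep method of order $p\ge1$, such as BDF2. Its generating function $\gamma$ is real and rational, and we assume that it has no pole in $|z|\le1$. Thus $\Re\gamma(z)>0$ for $|z|<1$, and $\gamma(e^{-z})=z+O(z^{p+1})$ as $z\to0$. The fully discrete solution is
\begin{equation}\label{CQ}
u_N^{\Delta t}(t)=\sum_{n\ge0}S_{N,n}\,\zeta u^i(t-n\Delta t),\qquad
\sum_{n\ge0}S_{N,n}z^n=S_N\Big(\frac{\gamma(z)}{\Delta t}\Big).
\end{equation}
It can be computed by marching in time \cite{Lubich} or from decoupled frequency domain problems \cite{BS}.

The weights are defined by
\begin{equation}\label{W}
W(z)=\sum_{i\ge0}w_iz^i=\prod_{n\ge3}\Big(\frac{1-2^{-n}z}{1-2^{-n}}\Big)^{\lfloor n/2\rfloor}.
\end{equation}
The first of them are approximately $1.538$, $-0.641$, $0.113$, $-0.0114$, and $\sum|w_i|=W(-1)<2.4$. The function $W$ is entire and $W(1)=1$, so
\begin{equation}\label{decay}
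\sum_iw_i=1,\qquad \sum_i|w_i|2^{iP}<\infty\quad\text{for every }P .
\end{equation}
Fix an even coarsest grid size $N_0$. For $N=2^JN_0$ we set
\begin{equation}\label{U}
U_N^{\Delta t}=\sum_{i=0}^Jw_i\,u_{N/2^i}^{\Delta t}.
\end{equation}
All the grids together carry fewer than $\frac87N^3$ unknowns.

\section{Notation and Preliminaries}\label{sec:note}

We call the medium piecewise smooth if it satisfies the following condition.
\begin{itemize}
\item[(G)] There are a finite simplicial complex $\mathcal T$, whose underlying set $|\mathcal T|$ is a union of closed tetrahedra, and a bi-Lipschitz map $\Theta$ of $|\mathcal T|$ onto a subset of $B$, such that $q=0$ outside $\Theta(|\mathcal T|)$. The restrictions of $\Theta$ and $q\circ\Theta$ to the interior of each tetrahedron extend to $C^\infty$ functions on the closed tetrahedron.
\end{itemize}
In other words, some curved tetrahedral mesh fits the medium. The mesh is used only in the proofs. Condition (G) covers arbitrary polyhedral partitions, including voxel models, and their images under diffeomorphisms. By the smooth triangulation theorem it also covers disjoint smooth closed interfaces. We denote the singular support of $q$ by $\Sigma$.

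We use the bilinear pairing $\langle v,g\rangle=\int_Bvg\,dx$. Norms without a subscript refer to $L^2(B)$. Let $V$ be multiplication by $s^2q$. For $h\ge0$ let $K_h$ be the operator on $L^2(B)$ obtained by extending by zero, applying $\phi(hD)K_\p$, and restricting to $B$. We write $K_h(x-y)$ for its kernel. This kernel is even, so $K_h$ is symmetric for the pairing, and $K_0(x)=\Phi_s(x)$.

The solution operator of \eqref{LSs} is $S(s)f=(I+K_0V)^{-1}f$. Since $q$ vanishes outside $B$, equation \eqref{scheme} is equivalent to
\[
(I+K_hV)u_N=Q_Nf\quad\text{in }B,
\]
the remaining values of $u_N$ being given by \eqref{scheme} itself.

Let $\varphi_h(x)=h^{-3}\varphi(x/h)$ be the convolution kernel of $\phi(hD)$ on $\R^3$. The function $\varphi$ is in the Schwartz class, its integral is one, and all its higher moments vanish.

\begin{lemma}\label{kernel}
Let $\Re s\ge0$, $0<h\le L$, $t\ge0$ and $P\in\N$. With constants independent of $s$ and $h$,
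\begin{align}
\|K_\p v\|_{H^{t+2}(\T)}&\le C(1+|s|)^2\|v\|_{H^t(\T)},\label{k1}\\
\|(K_h-K_0)v\|&\le C(1+|s|)^2h^{t+2}\|v\|_{H^t(\T)}&&\text{if $v=0$ outside $B$},\label{k2}\\
|K_h(x)-(\varphi_h*\Phi_s)(x)|&\le Ch^P(1+|s|)^{-2}&&\text{if }|x|\le2\rho.\label{k3}
\end{align}
\end{lemma}

\begin{proof}
The $L^1$ norm of $\chi\Phi_s$ is bounded, and $\Delta(\chi\Phi_s)$ is a measure of mass at most $C(1+|s|)^2$. Hence the symbol of $K_\p$ is bounded by $C(1+|s|)^2(1+|\xi|)^{-2}$. This gives \eqref{k1}. It also gives \eqref{k2}, because $1-\phi(h\xi)$ vanishes when $h|\xi|$ is small.

The difference in \eqref{k3} equals $\int\Phi_s\theta\,dy$, where
\[
\theta(y)=(\chi(y)-1)\varphi_h(x-y)+\chi(y)\sum_{n\in\Z^3\setminus\{0\}}\varphi_h(x+Ln-y).
\]
By the choice of $\chi$, every argument of $\varphi_h$ that contributes is bounded away from zero. So each Schwartz seminorm of $\theta$ is $O(h^P)$. For $|s|\le1$ we use $|\Phi_s(y)|\le1/|y|$. For $|s|>1$ we first apply the identity $s^2\int\Phi_s\theta=\theta(0)+\int\Phi_s\Delta\theta$.
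\end{proof}

\section{Existence and Operator Estimates}\label{sec:exist}

Stability does not require (G). The proof combines the energy argument of \cite{BHD,LM} with a factorization of the filter.

\begin{theorem}\label{stab}
There are $c_*,C>0$, depending only on $q_-$, $\|q\|_\infty$, $\rho$, $L$ and the cutoffs, such that if $\sigma=\Re s>0$ and $0\le h\le c_*\min(1,\sigma)$, then $I+K_hV$ is invertible and
\[
\|(I+K_hV)^{-1}\|\le C|s|/\sigma .
\]
\end{theorem}

\begin{proof}
We first work in $L^2(\R^3)$. Put $\psi=\phi(hD)^{1/2}$ and $\widetilde K_h=\psi^2(s^2-\Delta)^{-1}$. The substitutions $v=-\psi(s^2-\Delta)^{-1}Vu$ and $u=f+\psi v$ show that $u+\widetilde K_hVu=f$ is equivalent to
\begin{equation}\label{veq}
-\Delta v+s^2(I+\psi q\psi)v=-s^2\psi qf .
\end{equation}
Since $0\le\psi\le I$, the self-adjoint operator $I+\psi q\psi$ is at least $1+q_-$. Multiply \eqref{veq} by $\overline{sv}$, integrate, and take real parts. The Lax-Milgram lemma gives a unique solution, and in $L^2(\R^3)$ norms
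\[
\sigma(1+q_-)\|v\|\le|s|\,\|q\|_\infty\|f\| .
\]
If $h>0$, the Fourier transform of $v$ is supported in $[-\pi/h,\pi/h]^3$. Dividing \eqref{veq} by $s^2$ therefore gives
\[
(1+q_-)\|v\|\le\|q\|_\infty\|f\|+3\pi^2(h|s|)^{-2}\|v\| ,
\]
so that $\|v\|\le C\|f\|$ once $h|s|$ exceeds a fixed constant. Altogether
\[
\|(I+\widetilde K_hV)^{-1}\|\le C\min\Big(\frac{|s|}\sigma,\;1+\frac1{h\sigma}\Big).
\]
The same bound holds on $L^2(B)$, because $V$ is supported in $B$. This settles the case $h=0$. For $h>0$, \eqref{k3} gives $\|(K_h-\widetilde K_h)V\|\le Ch^2$. The product of the last two bounds is at most $C(h^2+h/\sigma)$, which is below $1/2$ if $c_*$ is small. A Neumann series completes the proof.
\end{proof}

To treat complex and real frequencies together, we put $h_j=2^{-j}L/N_0$ and work under the following hypothesis.
\begin{itemize}
\item[(H)] $\Re s\ge0$, $\Gamma\ge2+|s|$, and $\|(I+K_hV)^{-1}\|\le\Gamma$ for $h=0$ and for $h=h_j$, $j\ge0$.
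\end{itemize}
From now on the constants $C$ and the exponents $r$ may depend on $q$, $N_0$, the cutoffs and the orders appearing in a statement. They never depend on $s$, $\Gamma$ or the grid level. For $f\in C^\infty(\T)$ and $h$ as in (H), we write
\[
v_h=(I+K_hV)^{-1}f .
\]

\begin{lemma}\label{reg}
Assume (G) and (H). Then
\begin{equation}\label{low}
\|v_h-v_0\|\le C\Gamma^{10}h^{9/4}\|f\|_{H^2(\T)} .
\end{equation}
Moreover, if $n\ge2$ and the open set $\omega$ has compact closure in $B\setminus\Sigma$, then
\begin{equation}\label{interior}
\|v_h\|_{H^n(\omega)}\le C\Gamma^r\|f\|_{H^n(\T)} .
\end{equation}
\end{lemma}

\begin{proof}
Put $y=K_\p Vv_h$, so that $v_h=f-\phi(hD)y$ in $B$. By \eqref{k1},
\[
\|y\|_{H^2(\T)}+\|v_h\|_{H^2(B)}\le C\Gamma^5\|f\|_{H^2(\T)} .
\]
By (G), $q$ is bounded and of bounded variation. Hence so is $qv_0$. Such a function $g$ satisfies $\|g(\cdot+z)-g\|_{L^2}^2\le2\|g\|_\infty|g|_{BV}|z|$ and therefore belongs to $H^{1/4}$. Thus $\|Vv_0\|_{H^{1/4}(\T)}\le C\Gamma^7\|f\|_{H^2(\T)}$. Now \eqref{low} follows from \eqref{k2} and
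\begin{equation}\label{resolvent}
v_h-v_0=(I+K_hV)^{-1}(K_0-K_h)Vv_0 .
\end{equation}

For \eqref{interior} we use $-\Delta y=Vv_h-s^2y$ in $B$. Local $H^n$ bounds for $y$ and $v_h$ in $B\setminus\Sigma$ give local $H^{n+2}$ bounds for $y$ by interior elliptic regularity, at the cost of a factor $C\Gamma^2$. If $\beta_1,\beta_2$ are smooth cutoffs with $\beta_2=1$ near the support of $\beta_1$, the rapid decay of $\varphi$ gives, uniformly in $h$,
\[
\|\beta_1\phi(hD)y\|_{H^{n+2}(\T)}\le C\big(\|\beta_2y\|_{H^{n+2}(\T)}+\|y\|_{L^2(\T)}\big).
\]
So $v_h$ gains two derivatives as well. Induction on shrinking sets proves \eqref{interior}.
\end{proof}

\section{Expansion of the Born Integrals}\label{sec:born}

This section contains the geometric part of the proof. For an integer $Q\ge3$ define a space of functions of $\tau>0$ by
\[
\E_Q=\operatorname{span}\{\tau^n\log^m\tau:\ 2\le n<Q,\ \ 0\le m<\lfloor n/2\rfloor\}.
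\]
It is invariant under dilation of $\tau$ and under integration from zero against $d\tau/\tau$. Also $\E_Q\cdot\E_{Q'}\subset\E_{Q+Q'}$.

We call a function $k(x,\tau)$ \emph{admissible} if it is smooth on $(\R^3\times[0,\infty))\setminus\{0\}$, it is homogeneous in $(x,\tau)$ of some integer degree at least $-1$, and $\partial_\tau k$ vanishes to infinite order at $\tau=0$ for $x\ne0$. The kernels that we need are
\begin{equation}\label{G}
G_l(x,\tau)=(\varphi_\tau*|\cdot|^{l-1})(x),\qquad G_l(x,0)=|x|^{l-1},\qquad l=0,1,\dots .
\end{equation}
These are homogeneous of degree $l-1$ and smooth for $\tau>0$. To check admissibility near $(x_0,0)$ with $x_0\ne0$, write $|\cdot|^{l-1}=g_1+g_2$. Here $g_1$ is integrable, with compact support not containing $x_0$, and $g_2$ is smooth with polynomially bounded derivatives. Near $x_0$, all derivatives of $\varphi_\tau*g_1$ vanish faster than any power of $\tau$. The function $\int\varphi(y)g_2(x-\tau y)\,dy$ is smooth up to $\tau=0$, and its $\tau$-derivatives vanish there because the moments of $\varphi$ do.

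\begin{lemma}\label{push}
Let $e_1,\dots,e_a\ge0$ be integers and let $A\in C^{aQ}([0,1]^a)$. Let $R$ be the density, with respect to $d\tau/\tau$, of the image of the measure
\[
A(t)\prod_{b=1}^at_b^{e_b}\,\frac{dt_b}{t_b}
\]
under the map $t\mapsto\tau=t_1\cdots t_a$. Then
\[
R(\tau)=\sum_{0\le n<Q}\tau^np_n(\log\tau)+O(\tau^{Q-1/2}),\qquad0<\tau<1,
\]
where $p_n$ is a polynomial of degree less than $\#\{b:e_b\le n\}$, and $p_n=0$ if that number is zero. The coefficients and the constant in the remainder are bounded by $C\|A\|_{C^{aQ}}$.
\end{lemma}

\begin{proof}
Apply Taylor's formula in each variable. This writes $A(t)\prod t_b^{e_b}$ as a finite sum of terms $A_S\prod_{b\in S}t_b^{n_b}$. Here $S\subset\{1,\dots,a\}$ and $e_b\le n_b<Q$. The function $A_S$ depends only on the variables outside $S$, and $|A_S|\le C\|A\|_{C^{aQ}}\prod_{b\notin S}t_b^Q$.

The variables in $S$ produce the density $\pi$ with Mellin transform $\int_0^1\tau^z\pi(\tau)\,d\tau/\tau=\prod_{b\in S}(z+n_b)^{-1}$. By partial fractions, $\pi$ is a sum of terms $\tau^n\log^m\tau$ with $m<\#\{b\in S:n_b=n\}$. The other variables produce a density $R_S(\tau)=O(\tau^Q(1+|\log\tau|)^a)$. If either set of variables is empty we are done. Otherwise extend $\pi$ to all $\tau>0$ by its formula. The contribution to $R$ is
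\[
\int_\tau^1\pi(\tau/\theta)R_S(\theta)\frac{d\theta}\theta
=\int_0^1\pi(\tau/\theta)R_S(\theta)\frac{d\theta}\theta-\int_0^\tau\pi(\tau/\theta)R_S(\theta)\frac{d\theta}\theta .
\]
The first integral on the right converges because all $n_b<Q$, and it has the same form as $\pi$. The second is $O(\tau^Q(1+|\log\tau|)^a)$, because $|\pi(x)|\le Cx^{Q-1}(1+\log x)^a$ for $x\ge1$.
\end{proof}

\begin{lemma}\label{poly}
Let $\Pi$ be a compact convex polytope of dimension $d$. Let $\Lambda_1,\dots,\Lambda_j$ be vector valued affine maps on $\Pi$ such that, for each $\kappa$, the common zero set of any $\kappa$ of them is empty or has dimension at most $d-3\kappa$. Let $\Psi_l:\Pi\to\R^3$ be smooth, with $C_0^{-1}|\Lambda_l|\le|\Psi_l|\le C_0|\Lambda_l|$, and let $k_1,\dots,k_j$ be admissible. For $r=(j+2)Q$ and $A\in C^r(\Pi)$ put
\[
\mathcal I(\tau)=\int_\Pi A(y)\prod_{l=1}^jk_l(\Psi_l(y),\tau)\,dy .
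\]
Then there is $E\in\E_Q$ such that
\[
\mathcal I(\tau)=\mathcal I(0)+E(\tau)+O(\tau^{Q-1/2}),\qquad0<\tau<1 .
\]
The coefficients of $E$ and the constant in the remainder are bounded by $C\|A\|_{C^r}$. The constant $C$ depends on the $\Psi_l$ only through $C_0$ and bounds for finitely many of their derivatives.
\end{lemma}

\begin{proof}
\emph{Step 1: subdivision.} Cut $\Pi$ along the hyperplanes on which the components of the $\Lambda_l$ vanish. On each resulting polytope, every $\ell^1$ norm $|\Lambda_l|_1$ is a nonnegative affine function. Now take barycentric subdivisions. It suffices to treat one simplex with vertices $v_0,\dots,v_d$, where $v_i$ is the barycenter of an $i$-dimensional face $C_i$ and $C_0\subset\dots\subset C_d$. We use the coordinates
\[
y=\sum_{i=0}^d(\lambda_i-\lambda_{i+1})v_i,\qquad1=\lambda_0\ge\lambda_1\ge\dots\ge\lambda_d\ge\lambda_{d+1}=0 .
\]
If $|\Lambda_l|_1$ vanishes at $v_i$, it vanishes on $C_i$, and so at $v_0,\dots,v_i$. Hence there is an index $i(l)\in\{0,\dots,d\}$ such that $\Lambda_l(v_i)=0$ exactly when $i<i(l)$. It follows that
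\begin{equation}\label{size}
|\Psi_l|\simeq\lambda_{i(l)},\qquad\Psi_l=\sum_{i\ge i(l)}\lambda_i\Psi_{l,i}(\lambda)\quad\text{with smooth }\Psi_{l,i} .
\end{equation}
The first relation means comparability up to constants. The second is trivial if $i(l)=0$. Otherwise it follows by integrating the derivative of $\Psi_l$ along the segment that scales $\lambda_{i(l)},\dots,\lambda_d$ to zero.

Suppose that $\lambda_{i(l)}$ is among the last $\nu$ of the coordinates $\lambda_1,\dots,\lambda_d$ for $\kappa$ values of $l$. The corresponding $\Lambda_l$ vanish on a face of dimension $d-\nu$. Our hypothesis therefore gives
\begin{equation}\label{count}
\nu\ge3\kappa .
\end{equation}
In particular $\prod_l\lambda_{i(l)}^{-1}$ is integrable over the simplex, as the substitution $\lambda_i=t_1\cdots t_i$ shows. By dominated convergence, $\mathcal I(\tau)\to\mathcal I(0)$ as $\tau\to0$.

It is thus enough to expand $\tau\mathcal I'(\tau)$ in the stated form and to integrate. This derivative is a sum of $j$ integrals like $\mathcal I$, in each of which one $k_l$ is replaced by $\tau\partial_\tau k_l$. So we may assume that one of the kernels itself vanishes to infinite order at $\tau=0$ for $x\neq0$. Under this assumption we show that the integral belongs to $\E_Q+O(\tau^{Q-1/2})$.

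\emph{Step 2: ordering the scales.} Fix $i_*\in\{0,\dots,d\}$ and consider the part of the simplex on which $\lambda_{i_*}\ge\tau\ge\lambda_{i_*+1}$. In the decreasing list
\[
\lambda_1,\dots,\lambda_{i_*},\ \tau,\ \lambda_{i_*+1},\dots,\lambda_d
\]
mark $\tau$ and each entry $\lambda_{i(l)}$ that precedes it. Call the marked entries $\mu_1\ge\dots\ge\mu_a=\tau$, so that $a\le j+1$. Put $\mu_0=1$, $\mu_{a+1}=0$ and $t_b=\mu_b/\mu_{b-1}$ for $1\le b\le a$. Write each unmarked entry between $\mu_b$ and $\mu_{b+1}$ as $\mu_{b+1}+\xi(\mu_b-\mu_{b+1})$, with its own variable $\xi$.

Then $(t,\xi)$ ranges over the product of $[0,1]^a$ and a fixed polytope. We have $\mu_b=t_1\cdots t_b$, and every entry from $\mu_b$ onward is $\mu_b$ times a polynomial in $(t,\xi)$. Let $\nu_b$ be the number of coordinates $\lambda_i$ from $\mu_b$ onward in the list. Let $\kappa_b$ be the number of $l$ for which $\lambda_{i(l)}$ is one of them. Then
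\[
\kappa_1>\kappa_2>\dots>\kappa_a\ge0,\qquad\nu_b\ge3\kappa_b,
\]
by the choice of the marked entries and by \eqref{count}. The change of variables gives
\[
d\lambda\,\frac{d\tau}\tau=J(t)\,d\xi\prod_{b=1}^at_b^{\nu_b}\frac{dt_b}{t_b},
\]
where $J$ is a product of factors $1-t_b$.

For each $l$, the quantity $\max(\lambda_{i(l)},\tau)$ is one of $\mu_0,\dots,\mu_a$; call it $\mu_{b(l)}$. By \eqref{size}, the vector $(\Psi_l,\tau)/\mu_{b(l)}$ is a smooth function of $(t,\xi)$ and stays away from zero. By homogeneity, $k_l(\Psi_l,\tau)$ is $\mu_{b(l)}^{-1}$ times a smooth function. Exactly $\kappa_b$ of the $\mu_{b(l)}$ contain the factor $t_b$. After integration in $\xi$ we are therefore in the situation of Lemma~\ref{push}, with
\[
e_b=\nu_b-\kappa_b\ge2\kappa_b .
\]

\emph{Step 3: counting logarithms.} If $\kappa_a=0$, then all $b(l)<a$, so every $\tau/\mu_{b(l)}$ contains the factor $t_a$. Since one kernel vanishes to infinite order at $\tau=0$, the amplitude is then divisible by $t_a^Q$, and we may increase $e_a$ by $Q$. In either case, for $n<Q$ the indices $b$ with $e_b\le n$ have distinct values $\kappa_b\in\{1,\dots,\lfloor n/2\rfloor\}$. There are at most $\lfloor n/2\rfloor$ of them, and Lemma~\ref{push} gives the assertion.
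\end{proof}

We apply this to chains of short range interactions in the medium. Fix a radial $\eta\in C_0^\infty(\{|x|<2\})$ with $\eta=1$ for $|x|\le1$. For $0<\delta\le1$ put
\[
\|f\|_{r,\delta}=\max_{|\alpha|\le r}\delta^{|\alpha|}\|\partial^\alpha f\|_{L^\infty(B)} .
\]

\begin{theorem}\label{born}
Assume (G). Let $k_1,\dots,k_j$ be admissible, let $1/\delta\in\N$, and let $r=(j+2)Q$. For $f,g\in C^r(\overline B)$ define, with $X_l=(x_{l-1}-x_l)/\delta$,
\[
\mathcal I_\delta(\tau)=\delta^{-3j}\int_{B^{j+1}}g(x_0)f(x_j)\prod_{l=0}^jq(x_l)\prod_{l=1}^j\eta(X_l)k_l(X_l,\tau)\,dx_0\cdots dx_j .
\]
Then $\mathcal I_\delta(\tau)=\mathcal I_\delta(0)+E(\tau)+O(\tau^{Q-1/2})$ for $0<\tau<1$, where $E\in\E_Q$ is bilinear in $f$ and $g$. The coefficients of $E$ and the constant in the remainder are bounded by $C\|f\|_{r,\delta}\|g\|_{r,\delta}$, with $C$ independent of $\delta$.
\end{theorem}

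\begin{proof}
After a piecewise linear, bi-Lipschitz change of $\Theta$, we may assume that the vertices of $\mathcal T$ are the unit vectors of some $\R^n$. Cut the tetrahedra by the cubes of the lattice $\delta\Z^n$. Since $1/\delta$ is an integer, each three-dimensional piece has the form $\delta(z+\Pi')$ with $z\in\Z^n$. Here $\Pi'$ is one of the sets $\{y\in[0,1]^4:\sum y_i=m\}$, $m=1,2,3$, placed in a four-dimensional coordinate subspace. There are $O(\delta^{-3})$ pieces.

Split $\mathcal I_\delta$ according to the pieces $\delta(z_l+\Pi_l')$ that contain the points $\Theta^{-1}(x_l)$. Because $\Theta^{-1}$ is Lipschitz and $\eta$ has compact support, only tuples with $|z_l-z_0|\le C$ contribute. There are $O(\delta^{-3})$ of these. For each of them substitute
\[
x_l=\Theta(\delta(z_0+y_l)),\qquad y=(y_0,\dots,y_j)\in\Pi=\prod_{l=0}^j(z_l-z_0+\Pi_l') .
\]
The polytope $\Pi$ has dimension $d=3(j+1)$ and belongs to a finite list that does not depend on $\delta$.

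Put $\Lambda_l=y_{l-1}-y_l$ and $\Psi_l=X_l$. If $\kappa$ of the $\Lambda_l$ vanish, then $y$ is determined by $j+1-\kappa$ of its components, so the dimension hypothesis of Lemma~\ref{poly} holds. By (G), $|\Psi_l|\simeq|\Lambda_l|$, and $\Psi_l$ and its derivatives are bounded on $\Pi$, uniformly in $\delta$ and in the tuple. The amplitude is the product of $f$, $g$, the factors $q$ and $\eta$, the Jacobians of $\Theta$, and $\delta^{3(j+1)-3j}=\delta^3$. The Jacobians are smooth, since they do not vanish. So the $C^r$ norm of the amplitude is at most $C\delta^3\|f\|_{r,\delta}\|g\|_{r,\delta}$. We apply Lemma~\ref{poly} and sum over the tuples. Bilinearity follows from the uniqueness of the expansion.
\end{proof}

\section{Extrapolation for the Lippmann-Schwinger Equation at Complex Frequency}\label{sec:extra}

The Born series for $v_h$ need not converge, so Theorem~\ref{born} cannot be applied to it directly. We introduce an intermediate scale $\delta$ with $h\ll\delta\ll1/|s|$. Interactions of range below $\delta$ have a rapidly convergent Born series. Those of longer range are almost independent of $h$, and they are smooth on the scale $\delta$. The resulting expansion has coefficients that depend on $\delta$. This does no harm, because we use it only on a bounded number of consecutive grids.

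For $f\in C^\infty(\T)$ and $g\in C^\infty(\overline B)$ put
\[
a_j=\langle V(v_{h_j}-v_0),g\rangle\quad(j\ge0),\qquad a_j=0\quad(j<0).
\]

\begin{lemma}\label{window}
Assume (G) and (H). Let $P\in\N$ and $Q=6(P+1)$, and put
\[
b(z)=\sum_{i=0}^{d_0}b_iz^i=\prod_{n=2}^{Q^2}(1-2^{-n}z)^{\lfloor n/2\rfloor}.
\]
There are $C$ and $r$ such that for all $j\ge0$
\[
\Big|\sum_{i=0}^{d_0}b_ia_{j-i}\Big|\le C\Gamma^r2^{-jP}\|f\|_{C^r}\|g\|_{C^r} .
\]
\end{lemma}

\begin{proof}
Let $r_0=(Q+2)Q$, and normalize $f$ and $g$ in $C^{r_0}$. Put $\epsilon=h_j$. We always have $|a_i|\le C\Gamma^3$. This proves the claim if $j$ is bounded, and also if $\Gamma>\epsilon^{-1/100}$, since then $1\le\Gamma^{100P}\epsilon^P$. So we assume that $j\ge d_0$, that $\epsilon$ is small, and that $\Gamma\le\epsilon^{-1/100}$.

Set $\delta=1/\lceil\epsilon^{-1/5}\rceil$. Below, $h$ is zero or one of $h_j,\dots,h_{j-d_0}$, and $\tau=h/\delta$. Thus
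\[
\delta\simeq\epsilon^{1/5},\qquad\tau\le C\epsilon^{4/5},\qquad|s|\delta\le\epsilon^{19/100} .
\]

\emph{Step 1: splitting the kernel.} With $G_l$ from \eqref{G}, define the kernels
\[
F(x)=(1-\eta(x/\delta))\Phi_s(x),\qquad
A_h(x)=\frac{\eta(x/\delta)}\delta\sum_{l<Q}\frac{(-s\delta)^l}{4\pi\,l!}\,G_l(x/\delta,\tau).
\]
The same letters denote the associated operators on $L^2(B)$. We claim that
\begin{equation}\label{split}
|K_h(x)-F(x)-A_h(x)|\le C\delta^{-1}\big(\tau^Q+(|s|\delta)^Q\big),\qquad|x|\le2\rho .
\end{equation}
By \eqref{k3} we may replace $K_h$ by $\varphi_h*\Phi_s$, read as $\Phi_s$ when $h=0$. Since $\Re s\ge0$,
\[
\Big|\Phi_s(y)-\sum_{l<Q}\frac{(-s)^l}{4\pi\,l!}|y|^{l-1}\Big|\le|s|^Q|y|^{Q-1} .
\]
Convolving with $\varphi_h$ shows that $\eta(x/\delta)(\varphi_h*\Phi_s)(x)=A_h(x)+O(\delta^{-1}(|s|\delta)^Q)$.

It remains to show that $\varphi_h*\Phi_s=\Phi_s+O(\delta^{-1}\tau^Q)$ for $|x|\ge\delta$. Split $\Phi_s$ with the cutoff $\eta(4y/\delta)$. The inner part has $L^1$ norm $O(\delta^2)$ and support in $|y|\le\delta/2$, where $|\varphi_h(x-y)|\le C\delta^{-3}\tau^Q$. The outer part has derivatives of order $Q$ bounded by $C\delta^{-1-Q}$, so Taylor's formula and the vanishing moments of $\varphi$ apply. This proves \eqref{split}.

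Consequently $\|(K_h-F-A_h)V\|\le C\Gamma^2\epsilon^{Q/6-1/5}$. By (H), the operator $I+(F+A_h)V$ has an inverse of norm at most $2\Gamma$. The function $\tilde v_h=(I+(F+A_h)V)^{-1}f$ satisfies
\begin{equation}\label{tilde}
|\langle V(v_h-\tilde v_h),g\rangle|\le C\Gamma^6\epsilon^{Q/6-1/5}\le C\epsilon^P .
\end{equation}

\emph{Step 2: eliminating the short range part.} We have $|A_h(x)|\le C/|x|$, with support in $|x|\le2\delta$. Hence $\|A_hV\|\le C(|s|\delta)^2\le\epsilon^{1/3}$. Define
\[
M_h=V(I+A_hV)^{-1},\qquad Y_h=(I+FM_h)^{-1}=(I+A_hV)\big(I+(F+A_h)V\big)^{-1} .
\]
Then $\|M_h\|\le C\Gamma^2$, $\|Y_h\|\le C\Gamma$ and $V\tilde v_h=M_hY_hf$. Put $R_h=M_h-M_0$ and $Z=Y_0F$. Direct multiplication gives
\[
M_hY_h-M_0Y_0=(I+M_0F)^{-1}R_hY_h,\qquad Y_h=Y_0-ZR_hY_h .
\]
The operators $F$ and $M_0$ are symmetric, so $(I+M_0F)^{-1}$ is the transpose of $Y_0$. Iterating the second identity, we obtain
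\begin{equation}\label{series}
\langle V(\tilde v_h-\tilde v_0),g\rangle=\sum_{i=0}^{Q-1}\langle R_h(-ZR_h)^iY_0f,Y_0g\rangle+\langle R_h(-ZR_h)^QY_hf,Y_0g\rangle .
\end{equation}

\emph{Step 3: expanding the factors.} Let $X$ be $C^{r_0}(\overline B)$ with the norm $\|\cdot\|_{r_0,\delta}$. The embeddings $X\subset L^2(B)\subset X^*$ are bounded uniformly in $\delta$, and $f,g$ are bounded in $X$. Since $|\partial^\alpha F|\le C_\alpha\delta^{-1-|\alpha|}$, the operator $F$ extends to a map $X^*\to X$ of norm at most $C/\delta$. From $Y_h=I-FM_hY_h$ and $Z=F-FM_0Y_0F$ we get
\begin{equation}\label{YZ}
\|Y_h\|_{X\to X}\le C\Gamma^3\delta^{-1}\le C\epsilon^{-1/4},\qquad
\|Z\|_{X^*\to X}\le C\Gamma^3\delta^{-2}\le C\epsilon^{-1/2} .
\end{equation}

Next, $M_h=\sum_{\nu=0}^QV(-A_hV)^\nu+O(\Gamma^2\epsilon^{Q/3})$ on $L^2(B)$. The term with $\nu=0$ does not depend on $h$. For $\nu\ge1$, the bilinear form of $V(A_hV)^\nu$ is $s^2(s\delta)^{2\nu}$ times a finite linear combination of the integrals $\mathcal I_\delta(\tau)$ of Theorem~\ref{born}. The coefficients of this combination are bounded and independent of $h$. Therefore
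\begin{equation}\label{R}
\|R_h-E(\tau)\|_{X\to X^*}\le C\Gamma^2\epsilon^{Q/3},
\end{equation}
where $E$ is a combination of the basis functions of $\E_Q$ whose coefficients are operators $X\to X^*$ of norm $O(\Gamma^2)$. These operators depend on $s$ and $\delta$, but not on $h$. In particular $E(\tau)$ and $R_h$ have norms at most $C\Gamma^2(\tau^2+\epsilon^{Q/3})\le C\epsilon^{3/2}$. By \eqref{YZ}, both $ZR_h$ and $ZE(\tau)$ have norms $O(\epsilon)$ on $X$.

The last term of \eqref{series} is thus $O(\epsilon^Q)$. Replacing $R_h$ by $E(\tau)$ in the other terms causes an error $O(\Gamma^2\epsilon^{Q/3-1/2})=O(\epsilon^P)$. After this replacement the sum is a scalar function $\widetilde E\in\E_{Q^2}$ of $\tau$. Together with \eqref{tilde}, this gives
\[
a_{j-i}=\widetilde E(2^i\epsilon/\delta)+O(\epsilon^P),\qquad0\le i\le d_0 .
\]
As a function of $i$, the first term is a combination of the sequences $2^{in}i^m$ with $2\le n<Q^2$ and $m<\lfloor n/2\rfloor$. For each of these, $\sum_ib_i2^{in}i^m=((z\partial_z)^mb)(2^n)=0$. The lemma follows.
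\end{proof}

\begin{theorem}\label{laplace}
Assume (G) and (H). For $f\in C^\infty(\T)$ and $N=2^JN_0$ put $u=S(s)f$ and $U_N=\sum_{i=0}^Jw_iS_{N/2^i}(s)f$. For every $P$ and every compact $\omega\subset B\setminus\Sigma$ there are $C$ and $r$ such that
\begin{align}
|\langle V(U_N-u),g\rangle|&\le C\Gamma^rN^{-P}\|f\|_{C^r}\|g\|_{C^r}\qquad\text{for all }g\in C^\infty(\overline B),\label{moment}\\
\max_\omega|U_N-u|&\le C\Gamma^rN^{-P}\|f\|_{C^r}.\label{point}
\end{align}
\end{theorem}

\begin{proof}
Call a sequence $(c_j)$ \emph{negligible} if for every $P$ it is bounded by $C\Gamma^r2^{-jP}$ times $C^r$ norms of the data, with $C$ and $r$ depending on $P$. By \eqref{decay}, if $(c_j)$ is negligible then so is $(\sum_{i\le J}w_ic_{J-i})_J$. The sequence $(1-\sum_{i\le J}w_i)_J$ is negligible too.

Consider the generating function $a(z)=\sum_{j\ge0}a_jz^j$. By \eqref{low} it is analytic for $|z|<2^{9/4}$. By Lemma~\ref{window}, $b(z)a(z)$ is analytic for $|z|<2^P$, and on the circle $|z|=2^{P-1/2}$ it is bounded by $C\Gamma^r\|f\|_{C^r}\|g\|_{C^r}$. So $a$ continues meromorphically to $|z|<2^P$. Its only possible poles are the points $2^n$ with $n\ge3$, and their orders are at most $\lfloor n/2\rfloor$. By \eqref{W}, $Wa$ is analytic in that disc. Since $W/b$ is bounded on the circle, Cauchy's estimate gives
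\[
\Big|\sum_{i=0}^Jw_ia_{J-i}\Big|\le C\Gamma^r2^{-J(P-1/2)}\|f\|_{C^r}\|g\|_{C^r} .
\]
As $P$ is arbitrary, this sequence is negligible.

For $N'=2^jN_0$ we have $S_{N'}(s)f-v_{h_j}=(I+K_{h_j}V)^{-1}(Q_{N'}f-f)$ in $B$. Its norm is negligible by the standard estimate $\|Q_{N'}f-f\|_{L^2(\T)}\le C{N'}^{-P}\|f\|_{H^P(\T)}$, $P\ge2$. This proves \eqref{moment}.

Now let $g\in C_0^\infty(B)$. From $v_h=f-K_hVv_h$ and symmetry,
\[
\langle v_h-v_0,g\rangle=-\langle V(v_h-v_0),K_0g\rangle-\langle Vv_h,(K_h-K_0)g\rangle .
\]
For $h=h_j$ the last term is negligible by \eqref{k2}. Also $\|K_0g\|_{C^r(\overline B)}\le C\|g\|_{C^r}$. The preceding argument therefore shows that $\langle U_N-u,g\rangle$ is negligible.

Choose $\beta\in C_0^\infty(B\setminus\Sigma)$ with $\beta=1$ on $\omega$, and put $e=\beta(U_N-u)$. We have just shown that for every $P$ there is $r$ with
\[
\|e\|_{H^{-r-2}(\R^3)}\le C\Gamma^rN^{-P}\|f\|_{C^r} .
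\]
The operators $Q_N$ are uniformly bounded on $H^n(\T)$ for $n\ge2$. So \eqref{interior} gives $\|e\|_{H^n(\R^3)}\le C\Gamma^{r'}\|f\|_{H^n(\T)}$ for every $n\ge 2$, with $r'$ depending on $n$. Interpolating with $n$ large bounds $\|e\|_{H^2}$, and hence $\max|e|$, with an arbitrarily small loss in $P$. This proves \eqref{point}.
\end{proof}

\begin{remark}
\begin{enumerate}
\item If the product \eqref{W} is restricted to $3\le n<P$, the same proof gives every order below $P$ with a fixed number of grids. For example, $(8u_N-u_{N/2})/7$ has every order below four.
\item A single grid cannot exceed order three in \eqref{moment}. Take $s>0$ and a real $f$, and put $g=f$. By \eqref{resolvent} and symmetry, $a_j=\langle(K_0-K_{h_j})Vv_0,Vv_{h_j}\rangle$. By \eqref{k2}, \eqref{k3} and \eqref{low}, this equals
\[
\frac1{(2\pi)^3}\int_{\R^3}\frac{1-\phi(h_j\xi)}{s^2+|\xi|^2}\,|\mathcal F(Vv_0)(\xi)|^2\,d\xi+O(h_j^{9/2}),
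\]
where $\mathcal F$ is the Fourier transform. If this were $O(h_j^{3+\varepsilon})$ for some $\varepsilon>0$, summation over dyadic shells would give $qv_0\in H^{1/2}(\R^3)$. That is false whenever $qv_0$ jumps across a piece of smooth surface.
\end{enumerate}
\end{remark}

\begin{corollary}
Assume (G). Let $s=-ik$ with $k>0$, and let $f=\zeta\hat u^i$, where $\hat u^i$ is an entire solution of the Helmholtz equation with wave number $k$. If $N_0$ is large enough, then $U_N-u=O(N^{-P})$ for every $P$, uniformly on compact subsets of $B\setminus\Sigma$. The approximation $-\frac1{4\pi}\langle VU_N,e^{-ik\hat x\cdot y}\rangle$ of the far field pattern converges at the same rate, uniformly in the direction $\hat x$.
\end{corollary}

\begin{proof}
The operator $I+K_0V$ is invertible by the Fredholm alternative, Rellich's lemma and unique continuation \cite[Chapter 8]{CK}. By \eqref{k2}, $\|K_h-K_0\|\le Ch^2$ for fixed $k$. So (H) holds for large $N_0$, and Theorem~\ref{laplace} applies.
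\end{proof}

We can now return to the time domain. For extrapolation in time we use the classical weights
\[
\widetilde W(z)=\sum_{i\ge0}\tilde w_iz^i=\prod_{n\ge p}\frac{1-2^{-n}z}{1-2^{-n}} .
\]

\begin{theorem}\label{main}
Assume (G) and let $T>0$. There is $N_*$, depending only on $T$, $\gamma$ and the quantities in Theorem~\ref{stab}, with the following property. Fix an even $N_0\ge N_*$. Then \eqref{CQ} and \eqref{U} are well defined for all $N=2^JN_0$ and all $0<\Delta t\le T$. For every $P$ and every compact $\omega\subset B\setminus\Sigma$ there are $C$ and $r$, independent of $N$, $\Delta t$ and $u^i$, such that
\begin{equation}\label{main1}
\max_{\omega\times[0,T]}|U_N^{\Delta t}-u|\le C\,(N^{-P}+\Delta t^{\,p})\,\|u^i\|_{C^r} .
\end{equation}
If $\Delta t=2^{-M}T$ with $M\in\N$, then also
\begin{equation}\label{main2}
\max_{\omega\times[0,T]}\Big|\sum_{i=0}^M\tilde w_i\,U_N^{2^i\Delta t}-u\Big|\le C\,(N^{-P}+\Delta t^{\,P})\,\|u^i\|_{C^r} .
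\end{equation}
The norm of $u^i$ is taken over $[-L/2,L/2]^3\times[0,T+1]$.
\end{theorem}

\begin{remark}
The value \eqref{CQ} at time $t$ is computed on the time grid that ends at $t$. At one such time, the grids in \eqref{main2} together have at most about $16/7$ times as many space-time unknowns as the finest grid. The set $\omega$ may lie inside the scatterer. It cannot be replaced by $B$, since $u$ is in general not smooth across $\Sigma$ and so has no spectrally accurate trigonometric approximation there.
\end{remark}

\begin{proof}
Let $f$ be $\zeta u^i$ multiplied by a smooth function of time that equals one for $t\le T$ and zero for $t\ge T+1$. By causality this changes neither the exact nor the discrete solution in $B$ up to time $T$. Since $f$ is smooth and vanishes for $t\le0$, integration by parts gives, for all $n$ and $r$,
\begin{equation}\label{fhat}
\|\hat f(s)\|_{C^r(\T)}\le C|s|^{-n}\|u^i\|_{C^{r+n}},\qquad\Re s=1/T .
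\end{equation}

Put $s^{\Delta t}=\gamma(e^{-s\Delta t})/\Delta t$ and $s^0=s$. Then $s^{\Delta t}=s\,\beta(s\Delta t)$, where $\beta(z)=\gamma(e^{-z})/z$. The function $\beta$ and all its derivatives are bounded for $\Re z\ge0$, and $\beta(z)=1+O(z^p)$ as $z\to0$. In particular $|s^{\Delta t}|\le C|s|$. Harnack's inequality for $\Re\gamma$ shows that for $\Re s\ge1/T$ and $0<\Delta t\le T$
\[
\Re s^{\Delta t}\ge\frac{\gamma(0)}{\Delta t}\tanh\frac{\Delta t}{2T}\ge\frac{\gamma(0)}T\tanh\frac12=:\sigma_0 .
\]
By continuity $\Re s^0\ge\sigma_0$ as well.

Choose $N_*$ with $L/N_*\le c_*\min(1,\sigma_0/2)$. By Theorem~\ref{stab}, (H) holds with $\Gamma=C|s|$ throughout $\Re s\ge\sigma_0/2$. The operators $S(s)$ and $S_N(s)$ are analytic in the interior of this half plane. Hence \eqref{CQ} is well defined, and for $t\le T$ we have in $B$
\[
u_N^{\Delta t}(t)=\frac1{2\pi i}\int_{\Re s=1/T}e^{st}S_N(s^{\Delta t})\hat f(s)\,ds,\qquad
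u(t)=\frac1{2\pi i}\int_{\Re s=1/T}e^{st}S(s)\hat f(s)\,ds .
\]
We estimate the transfer functions as operators from $C^r(\T)$ to $C(\omega)$. Theorem~\ref{laplace} gives, uniformly in $\Delta t$,
\begin{equation}\label{space}
\sum_{i=0}^Jw_iS_{N/2^i}(s^{\Delta t})=S(s^{\Delta t})+O(|s|^rN^{-P}) .
\end{equation}

By \eqref{interior}, $S(s)$ is polynomially bounded for $\Re s\ge\sigma_0/2$. By Cauchy's formula, so are its derivatives for $\Re s\ge\sigma_0$. Thus $\Delta t\mapsto S(s^{\Delta t})$ is smooth on $[0,T]$, and each derivative is polynomially bounded in $s$. Taylor's formula gives, for $P\ge p$,
\begin{equation}\label{time}
S(s^{\Delta t})=S(s)+\sum_{p\le n<P}\Delta t^n\,\Omega_n(s)+O(|s|^r\Delta t^P)
\end{equation}
with polynomially bounded operators $\Omega_n(s)$. Combining \eqref{space}, \eqref{time} and \eqref{fhat} with $n=r+2$ proves \eqref{main1}.

Finally, $\widetilde W$ is entire, $\widetilde W(1)=1$, and $\widetilde W(2^n)=0$ for $n\ge p$. For $\Delta t=2^{-M}T$ it follows that
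\[
\sum_{i\le M}\tilde w_i=1+O(\Delta t^P),\qquad
\sum_{i\le M}\tilde w_i(2^i\Delta t)^n=O(\Delta t^P)\quad(p\le n<P),
\]
and that $\sum_i|\tilde w_i|(2^i\Delta t)^P=O(\Delta t^P)$. Applying these weights to \eqref{space} and \eqref{time} proves \eqref{main2}.
\end{proof}

\section{Conclusion}\label{sec:concl}

The Fourier coefficients of a piecewise smooth contrast up to order $N$ determine the scattered wave to higher accuracy than any power of $1/N$. That accuracy is reached by solving FFT-based systems on uniform grids and combining the results with universal weights. This holds for curved interfaces, edges and corners, in the time domain without a step size restriction, and at real frequencies.

The estimates are asymptotic. We have not tracked the growth of the constants with $P$ or with the complexity of the geometry, and we report no computations, so the grid sizes at which the higher orders become visible remain to be determined. Condition (G) excludes cusps and the tips of circular cones. We have also not treated two space dimensions, a discontinuous density, or Maxwell's equations. In the last two cases the integral operator is strongly singular, and corners are expected to produce exponents that depend on the medium, so that the weights would have to adapt to it.

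\end{document}
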